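# Well-filtered dcpos beyond products: function spaces, reflections and limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** He recently proved that every product of well-filtered dcpos is well-filtered in its Scott topology. We extend this theorem from discrete index sets to all scattered $T_1$ spaces, and we prove that it extends to no other $T_0$ space. In particular, well-filtered dcpos do not form a cartesian closed category. We also compute the well-filtered reflection of a product of arbitrary dcpos, all but finitely many of which are pointed. Finally, we determine all diagram shapes whose limits preserve well-filteredness.

## 1. Introduction

Every dcpo carries its Scott topology. This includes products of dcpos, whose Scott topology can be strictly finer than the product topology. For a space $X$ and a dcpo $Q$, let $[X,Q]$ be the dcpo of continuous maps $X\to Q$. Its order and its directed suprema are pointwise.

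A $T_0$ space is *well-filtered* if every open set containing the intersection of a filtered family of compact saturated sets contains a member of the family. It is *$\omega$-well-filtered* if this holds for decreasing sequences.

### Previous results

Topological products of well-filtered spaces are well-filtered [SXXZ]. Xu and Zhao [XZ] asked whether products of dcpos preserve sobriety and well-filteredness. For sobriety the answer is no [MXJLZ]. For well-filteredness the best previous result is the following.

**He's theorem** [H, Theorem 3.5]. *Every product of well-filtered dcpos is well-filtered.*

Xu, Bao and Zhang [XBZ] proved that function spaces into well-filtered spaces are well-filtered in the Isbell topology, and asked about the Scott topology. Xu and Wen [XW] gave a counterexample with a one-point domain. Their codomain is not a Scott space, so their example does not decide the question for well-filtered dcpos.

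### New results

A space is *scattered* if each nonempty subspace has an isolated point.

**Theorem A.** *For a $T_0$ space $X$ the following are equivalent.*

1. *$X$ is scattered and $T_1$.*
2. *$[X,Q]$ is well-filtered for every well-filtered dcpo $Q$.*
3. *$[X,Q]$ is $\omega$-well-filtered for every sober dcpo $Q$.*

He's theorem is the implication (1)⇒(2) for discrete $X$. Indeed, a disjoint union of well-filtered dcpos is well-filtered, and $\prod_{i\in I}P_i$ is a closed subset of $[I,\bigsqcup_i P_i]$.

Theorem A also covers, for example, all ordinals with the order topology and all countable compact Hausdorff spaces. It shows that preservation fails for $\mathbb Q$, $\mathbb R$, the Cantor space and the Sierpiński space. We deduce that the category of well-filtered dcpos is not cartesian closed (Corollary 5).

The second theorem makes no well-filteredness assumption on the factors. Write $P^w$ for the well-filtered reflection of $P$. Its points are the closed WD sets of $P$, defined in Section 2.

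**Theorem B.** *Let $(P_i)_{i\in I}$ be nonempty dcpos, all but finitely many of which have a least element. The closed WD sets of $\prod_iP_i$ are exactly the products $\prod_i A_i$ of closed WD sets $A_i\subseteq P_i$. Hence*
$$\Big(\prod_iP_i\Big)^w\cong\prod_iP_i^w$$
*as posets. For finite $I$, the closed sets on the left correspond to the sets on the right that are closed in each variable separately. The assumption on least elements cannot be dropped.*

The third theorem replaces products by arbitrary limits. Call a category *rooted* if it has an object $o$ and morphisms $\kappa_i:o\to i$, one for each object $i$, with $u\kappa_i=\kappa_j$ for every $u:i\to j$. A poset is rooted exactly when it has a least element.

**Theorem C.** *For a small category $\mathbf I$ the following are equivalent, with limits taken in the category of dcpos.*

1. *Every connected component of $\mathbf I$ is rooted.*
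2. *Every $\mathbf I$-diagram of well-filtered dcpos has a well-filtered limit.*
3. *Every $\mathbf I$-diagram of sober dcpos has an $\omega$-well-filtered limit.*

Thus equalizers, pullbacks and limits of inverse sequences all fail to preserve well-filteredness.

## 2. Preliminaries

Spaces are ordered by specialization. We use these standard facts; see [G, XSXZ].

- Sober spaces are well-filtered.
- In a well-filtered space, each directed set $D$ has a supremum, and $\overline D={\downarrow}\sup D$.
- Closed subspaces and retracts inherit well-filteredness and $\omega$-well-filteredness.
- Topological products of sober spaces are sober, and powerset lattices are sober dcpos.
- On a closed subset of a dcpo, the subspace topology is the Scott topology.

A closed set is a *Rudin set* if it is minimal among the closed sets meeting every member of some filtered family of nonempty compact saturated sets. A set $A$ is a *WD set* if $\overline{h(A)}$ is a point closure for every continuous map $h$ from the ambient space to a well-filtered space. Continuous images and closures of WD sets are clearly WD.

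We need three results from [XSXZ].

- Rudin sets are WD, and WD sets are irreducible.
- A $T_0$ space is well-filtered iff all its closed Rudin sets are point closures, iff all its closed WD sets are point closures.
- The well-filtered reflection of a $T_0$ space consists of its closed WD sets. The closed subsets of the reflection are the sets $\{A:A\subseteq F\}$ with $F$ closed.

## 3. The positive half of Theorem A

The compactness argument in the next lemma adapts He's argument for Rudin sets [H, Lemma 3.4]. We apply it in a space of closed sets, which gives the conclusion for all WD sets.

**Lemma 1.** *Let $A$ be a closed WD set of a dcpo $P$, and let $e:A\to R$ be a Scott continuous map to a dcpo. Every Scott closed set $C\subseteq A\times R$ containing the graph of $e$ contains $A\times\overline{e(A)}$.*

*Proof.* Write $\Delta_B=\{(b,b):b\in B\}$. Let $\mathcal Z$ be the set of nonempty closed $B\subseteq P$ with $\overline{\Delta_B}=B\times B$ in the dcpo $P\times P$. It contains all principal ideals.

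Each $B\in\mathcal Z$ is irreducible. Indeed, if $B\subseteq F_1\cup F_2$ with $F_1,F_2$ closed, then $B\times B\subseteq F_1^2\cup F_2^2$, so $B$ lies in $F_1$ or in $F_2$. Hence the sets
$$\Box F=\{B\in\mathcal Z:B\subseteq F\}\qquad(F\subseteq P\text{ closed})$$
are the closed sets of a $T_0$ topology on $\mathcal Z$, in which $\overline{\{B\}}=\Box B$.

We show that $\mathcal Z$ is well-filtered. Let $\mathcal A\subseteq\mathcal Z$ be a closed Rudin set, with filtered family $\mathscr K$. Put $F=\overline{\bigcup\mathcal A}$, so that $\mathcal A=\Box F$. Put
$$N=\overline{\Delta_F},\qquad N^y=\{x:(x,y)\in N\}.$$
The closed sets $N^y$ decrease as $y$ increases, and $N^{\sup D}=\bigcap_{d\in D}N^d$ for directed $D$. For $\mathcal K\in\mathscr K$, compactness of $\mathcal A\cap\mathcal K$ therefore shows that
$$M_{\mathcal K}=\{y\in P:\mathcal A\cap\mathcal K\cap\Box N^y\neq\emptyset\}$$
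is Scott closed.

If $B\in\mathcal A\cap\mathcal K$, then $B\times B\subseteq N$, so $B\subseteq M_{\mathcal K}$. Thus the closed set $\mathcal A\cap\Box M_{\mathcal K}$ contains $\mathcal A\cap\mathcal K$. By filteredness it meets every member of $\mathscr K$, and by minimality it equals $\mathcal A$. Hence $F\subseteq M_{\mathcal K}$ for every $\mathcal K\in\mathscr K$.

Consequently, for each $y\in F$, the closed set $\mathcal A\cap\Box N^y$ meets every member of $\mathscr K$. Minimality gives $F\subseteq N^y$. So $N=F\times F$, which means that $F\in\mathcal Z$ and $\mathcal A=\overline{\{F\}}$. This proves that $\mathcal Z$ is well-filtered.

The map $\eta:P\to\mathcal Z$, $x\mapsto{\downarrow}x$, satisfies $\eta^{-1}(\Box F)=F$ for all closed $F$, so it is continuous. As $A$ is WD, $\Box A=\overline{\eta(A)}=\Box B$ for some $B\in\mathcal Z$. Applying $\eta^{-1}$ gives $A=B\in\mathcal Z$.

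Finally, $\{(a,b)\in A\times A:(a,e(b))\in C\}$ is Scott closed and contains $\Delta_A$, so it equals $A\times A$. Thus $A\times e(A)\subseteq C$. The lemma follows because the sections of $C$ are closed. ∎

**Proof of Theorem A, (1)⇒(2).** Let $A\subseteq[X,Q]$ be a closed WD set. Evaluations are Scott continuous, so for each $x\in X$ there is $f(x)\in Q$ with
$$\overline{\{g(x):g\in A\}}={\downarrow}f(x).$$
For open $V\subseteq Q$ we have $f^{-1}(V)=\bigcup_{g\in A}g^{-1}(V)$, so $f$ is continuous (as observed in [XBZ]). Since $A\subseteq{\downarrow}f$, it suffices to prove $f\in A$.

Repeatedly remove an isolated point from what remains of $X$. This gives an enumeration $X=\{x_\xi:\xi<\theta\}$ in which every $U_\xi=\{x_\zeta:\zeta<\xi\}$ is open. For $g\in A$ and $\xi\le\theta$, let $g^\xi$ equal $f$ on $U_\xi$ and $g$ elsewhere. We show by induction on $\xi$ that $g^\xi\in A$ for all $g\in A$.

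We have $g^0=g$. At a limit ordinal $\xi$, the function $g^\xi$ is the supremum of the increasing chain $(g^\zeta)_{\zeta<\xi}$, so it lies in $A$.

Assume the claim for some $\xi<\theta$, and put $x=x_\xi$. For $g\in A$ and $q\le f(x)$, let $\mu(g,q)$ be $g^\xi$ with its value at $x$ changed to $q$. Let $V\subseteq Q$ be open. Since $g\le f$, the preimage of $V$ under $\mu(g,q)$ is
$$\big(g^{-1}(V)\setminus\{x\}\big)\cup\big(f^{-1}(V)\cap U\big),$$
where $U=U_{\xi+1}$ if $q\in V$ and $U=U_\xi$ otherwise. This set is open because $X$ is $T_1$. So we have a map
$$\mu:A\times{\downarrow}f(x)\to[X,Q],$$
and it is Scott continuous because suprema are pointwise.

By the induction hypothesis, $\mu^{-1}(A)$ contains the graph of $g\mapsto g(x)$. This evaluation map has dense image in ${\downarrow}f(x)$. Lemma 1 now gives $g^{\xi+1}=\mu(g,f(x))\in A$ for all $g\in A$.

This completes the induction. Taking any $g\in A$, we get $f=g^\theta\in A$. ∎

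The implication (2)⇒(3) is immediate. Sections 4–6 prove (3)⇒(1).

## 4. A countable counterexample

We first give a criterion for sobriety. Components of a poset are taken with respect to comparability.

**Lemma 2.** *Let $P$ be a dcpo and $L=\{x:{\downarrow}x\text{ is finite}\}$. Suppose that each component of $L$ is a finite union of chains. Let $C$ be an irreducible closed set with $C\setminus L\subseteq{\downarrow}F$ for some finite $F\subseteq C$. Then $C$ is a principal ideal.*

*Proof.* Put $R=C\setminus{\downarrow}F\subseteq L$. An infinite chain in $R$ would have its supremum in $C\setminus L\subseteq{\downarrow}F$, which is impossible. So $R$, and hence ${\downarrow}R$, meets each component of $L$ in a finite set. Therefore directed subsets of ${\downarrow}R$ are finite, and all lower subsets of ${\downarrow}R$ are closed.

We have $C={\downarrow}F\cup{\downarrow}R$. By irreducibility, either $C={\downarrow}x$ for some $x\in F$, or $C={\downarrow}R$. In the second case all lower subsets of $C$ are closed, so irreducibility makes $C$ directed. It is then finite and has a greatest element. ∎

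Johnstone's dcpo [J] is $J=\mathbb N\times(\mathbb N\cup\{\infty\})$, ordered by
$$(i,n)\le(k,l)\iff(i=k\text{ and }n\le l)\ \text{ or }\ (l=\infty\text{ and }n\le k).$$
Write $m_k=(k,\infty)$, and call $J_k=\{k\}\times(\mathbb N\cup\{\infty\})$ the $k$th *column*.

A closed set containing infinitely many $m_k$ contains $\mathbb N\times\mathbb N$, and so equals $J$. Thus every nonempty open set contains all but finitely many $m_k$. It follows that the sets $K_n=\{m_k:k\ge n\}$ are compact and that $J$ is a Rudin set in itself. Let $J^\top$ be the dcpo $J$ with a new greatest element $\top$.

**Lemma 3.** *Let $\phi:J\to D$ be a Scott continuous map to a dcpo, and let $f\in D$. Suppose that every element above $\phi(m_k)$ for infinitely many $k$ is above $f$. If some closed set $\mathcal B$ contains every $\phi(m_k)$ but not $f$, then $D$ is not $\omega$-well-filtered.*

*Proof.* The compact saturated sets ${\uparrow}\phi(K_n)$ decrease, and each meets $\mathcal B$. Their intersection lies in ${\uparrow}f$, which misses $\mathcal B$. ∎

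In particular, $J^\top$ is not $\omega$-well-filtered: take $\mathcal B=J$ and $f=\top$.

Let $2=\{0<1\}$ be the Sierpiński space.

**Proposition 4.** *There is a countable sober dcpo $E$ such that $[2,E]$ is not $\omega$-well-filtered.*

*Proof.* To the product poset $2\times J^\top$ add elements $c_{\epsilon,n}$ for $\epsilon\in2$ and $n\in\mathbb N$. The new relations are
$$c_{\epsilon,n}\le c_{\epsilon,k},\qquad c_{\epsilon,n}\le(\delta,m_k),\qquad c_{\epsilon,n}\le(\delta,\top)\qquad(n\le k,\ \epsilon\le\delta).$$
Call the resulting poset $E$. A directed set meeting the upper set $2\times J^\top$ has its supremum computed there. Any other directed set lies in one chain $\{c_{\epsilon,n}:n\in\mathbb N\}$, and has supremum $(\epsilon,\top)$ if it is infinite. So $E$ is a dcpo.

The elements with infinite principal ideals are the $(\epsilon,m_k)$ and the $(\epsilon,\top)$. Each component of the remainder is a union of at most two chains. For each $\epsilon$, a closed set either contains $(\epsilon,\top)$ or contains only finitely many $(\epsilon,m_k)$. By Lemma 2, $E$ is sober.

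Identify $[2,E]$ with $\{(p,q):p\le q\}$, and put
$$\mathcal B=\{(p,q)\in[2,E]:p\le(0,\top),\ q\ne(1,\top)\}.$$
This is a lower set. No member has $q=c_{1,n}$, since no element below $c_{1,n}$ is below $(0,\top)$. A directed subset of $E$ with supremum $(1,\top)$ either contains that point or lies in $\{c_{1,n}:n\in\mathbb N\}$. Hence $\mathcal B$ is Scott closed.

Apply Lemma 3 with $\phi(j)=((0,j),(1,j))$ and $f=((0,\top),(1,\top))$. ∎

**Corollary 5.** *The category of well-filtered dcpos and Scott continuous maps is not cartesian closed.*

*Proof.* We use the standard argument of Smyth [S]. The category contains $1$ and $2$, and its products are the usual ones. An exponential $H$ of $E$ by $2$ would give natural bijections
$$\operatorname{Hom}(T,H)\cong\operatorname{Hom}(T\times2,E)\cong\operatorname{Hom}(T,[2,E]),$$
where $\operatorname{Hom}$ denotes Scott continuous maps. Taking $T=1$ and $T=2$ gives an order isomorphism $H\cong[2,E]$. This contradicts Proposition 4. ∎

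## 5. Embedding a sober space in a sober dcpo

The next construction is inspired by the dcpo models of $T_1$ spaces of Zhao and Xi [ZX]. The additional feature we need is (c): small sets of added points cannot accumulate at the original space.

**Proposition 6.** *Let $Y$ be a sober space and $\lambda$ an infinite regular cardinal. There is a sober dcpo $Q=Y\sqcup\bigsqcup_{y\in Y}G_y$ with the following properties, where $G_T=\bigcup_{y\in T}G_y$.*

*(a) $Y$ is an upper set and a topological subspace of $Q$.*

*(b) If a directed set $D\subseteq Q\setminus Y$ has supremum $y\in Y$, then $D\subseteq G_y$.*

*(c) If $|X|<\lambda$ and $g:X\to Q$ is continuous, then $g^{-1}(G_T)$ is closed for every $T\subseteq Y$.*

*Proof.* Let $\mathcal N_y$ be the set of open neighbourhoods of $y$ in $Y$, and put
$$G_y=\{(y,\alpha,\mathcal F):\alpha<\lambda,\ \mathcal F\subseteq\mathcal N_y\}.$$
Order $Q$ by the specialization order on $Y$ together with the following relations, and no others:

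- $(y,\alpha,\mathcal F)\le(y,\beta,\mathcal F')$ if $\alpha=\beta$ and $\mathcal F\subseteq\mathcal F'$, or if $\alpha\le\beta$ and $\mathcal F'=\mathcal N_y$;
- $(y,\alpha,\mathcal F)\le z$ if $z\in Y$ belongs to every member of $\mathcal F$.

This is a partial order. For fixed $y$ and $\alpha$, the elements $(y,\alpha,\mathcal F)$ form a powerset lattice $\Pi_{y,\alpha}$, whose top we denote by $p_{y,\alpha}$. Each $G_y$ is a lower set contained in ${\downarrow}y$. For $z\in Y$, we have $p_{y,\alpha}\le z$ iff $y\le z$. Put $p_{y,\lambda}=y$.

*Directed suprema.* Every directed set $D$ is of one of three kinds.

1. $D$ meets $Y$. Its supremum is that of $D\cap Y$ in $Y$.
2. $D$ misses $Y$ and contains no $p_{y,\alpha}$. Then $D$ lies in one $\Pi_{y,\alpha}$, and its supremum is obtained by taking the union of the third coordinates.
3. $D$ misses $Y$ and contains some $p_{y,\alpha}$. Then $D\subseteq G_y$, and such points are cofinal in $D$. The supremum is $p_{y,\beta}$, where $\beta=\sup\{\alpha:p_{y,\alpha}\in D\}\le\lambda$.

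So $Q$ is a dcpo, and (b) holds.

*Proof of (a).* Clearly $Y$ is an upper set. For open $U\subseteq Y$, the list above shows that
$$U\cup\{(y,\alpha,\mathcal F):U\in\mathcal F\}$$
is Scott open. Its trace on $Y$ is $U$.

Conversely, let $C\subseteq Q$ be Scott closed, and let $y$ lie in the closure of $C\cap Y$ in the space $Y$. For each finite $\mathcal F\subseteq\mathcal N_y$, some point of $C\cap Y$ belongs to every member of $\mathcal F$. Hence $(y,\alpha,\mathcal F)\in C$ for all $\alpha<\lambda$. Taking suprema gives first $p_{y,\alpha}\in C$ for all $\alpha<\lambda$, and then $y\in C$. So $C\cap Y$ is closed in $Y$.

*Proof of (c).* By regularity, for each $y\in T$ there is $\beta_y<\lambda$ with $g(X)\cap G_y\subseteq{\downarrow}p_{y,\beta_y}$. The set $\bigcup_{y\in T}{\downarrow}p_{y,\beta_y}$ is Scott closed, because each of its directed subsets lies in one $G_y$. Its preimage under $g$ is $g^{-1}(G_T)$.

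*Sobriety.* Let $C$ be irreducible and closed. Then
$$C=\overline{C\cap Y}\ \cup\bigcup_{y\in Y\setminus C}(C\cap G_y).$$
The sets $C\cap G_y$ with $y\notin C$ are pairwise disjoint, and every union of them is closed. By irreducibility, either $C=\overline{C\cap Y}$, or $C\subseteq G_y$ for one $y\notin C$.

In the first case $C\cap Y$ is irreducible and closed in $Y$. It has a greatest element $z$, and $C={\downarrow}z$.

In the second case put $B=\{\alpha<\lambda:p_{y,\alpha}\in C\}$. If $B$ is nonempty, it has a greatest element $\beta$, because $C$ is closed and $y\notin C$. Now $C$ is the union of ${\downarrow}p_{y,\beta}$ (omitted if $B=\emptyset$) and the sets $C\cap\Pi_{y,\alpha}$ with $\alpha\notin B$. The latter sets are pairwise disjoint, and every union of them is closed. So either $C={\downarrow}p_{y,\beta}$, or $C$ lies in one $\Pi_{y,\alpha}$. In the last case $C$ is an irreducible Scott closed subset of a powerset lattice, and so has a greatest element. ∎

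## 6. Proof of Theorem A, (3)⇒(1)

Suppose that (1) fails for $X$. Then it fails for the sobrification $X^s$, since (1) passes to subspaces. For sober $Q$, restriction is an order isomorphism $[X^s,Q]\cong[X,Q]$. We may therefore assume that $X$ is sober.

If $X$ is not $T_1$, choose $u<v$ in $X$. The map $0\mapsto u$, $1\mapsto v$ and the characteristic function of $X\setminus{\downarrow}u$ make $2$ a retract of $X$. Then $[2,E]$ is a retract of $[X,E]$, and (3) fails by Proposition 4.

It remains to treat a sober $T_1$ space $X$ with a nonempty subspace $Z$ that has no isolated points.

### The codomain

Let $S$ be the set $J\cup\{\top\}$, with closed sets $S$ itself and the proper Scott closed subsets of $J$. This is the space used in [XW]. Its specialization order is that of $J^\top$. It is sober, since $S=\overline{\{\top\}}$ and proper irreducible closed subsets of $J$ are principal by Lemma 2.

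Let $Q$ be given by Proposition 6 for the topological product $Y=X\times S$ and an infinite regular cardinal $\lambda>|X|$. For $s\in S$, define $\phi(s)\in[X,Q]$ by $\phi(s)(x)=(x,s)$, and put $f=\phi(\top)$.

The map $\phi:J\to[X,Q]$ is Scott continuous, and any function above two distinct $\phi(m_k)$ is above $f$. By Lemma 3, it suffices to find a closed set that contains every $\phi(m_k)$ but not $f$.

### The closed set

For $g\le f$ in $[X,Q]$, put
$$H_g=\{x\in Z:g(x)\in Y\}.$$
This set is open in $Z$, by Proposition 6(c) with $T=Y$. Since $X$ is $T_1$, for $x\in H_g$ we can write $g(x)=(x,\tilde g(x))$, where $\tilde g:H_g\to S$ is continuous.

Below, all sets named $W$, with or without decorations, are nonempty open subsets of $Z$. Let $\mathcal B$ be the set of $g\le f$ satisfying
$$\text{every }W\subseteq H_g\text{ contains some }W'\text{ such that }\tilde g(W')\subseteq{\downarrow}m_k\text{ for some }k.\tag{$*$}$$
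Then $\phi(m_k)\in\mathcal B$ for all $k$, and $f\notin\mathcal B$. If $h\le g$, then $H_h\subseteq H_g$ and $\tilde h\le\tilde g$ on $H_h$. So $\mathcal B$ is a lower set.

Let $\mathcal D\subseteq\mathcal B$ be directed with supremum $g$, and let $W\subseteq H_g$. We find $W'$ as in $(*)$. We may shrink $W$ freely.

**Step 1: some $H_d$ with $d\in\mathcal D$ meets $W$.** Suppose not. By Proposition 6(b), $d(x)\in G_{g(x)}$ for all $d\in\mathcal D$ and $x\in W$. Fix $d\in\mathcal D$ and $x_0\in W$, and put $T=Y\setminus\{g(x_0)\}$. Since $g$ is injective on $W$,
$$W\cap d^{-1}(G_T)=W\setminus\{x_0\}.$$
By Proposition 6(c), $x_0$ is then isolated in $Z$, a contradiction.

After shrinking $W$, we therefore have $W\subseteq H_{d_0}$ for some $d_0\in\mathcal D$. Replace $\mathcal D$ by its cofinal subset $\mathcal D\cap{\uparrow}d_0$. Then $\tilde g=\sup_{d\in\mathcal D}\tilde d$ pointwise on $W$.

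**Step 2: we may assume that $\tilde d_0(W)$ lies in one column $J_i$.** By $(*)$ for $d_0$, shrink $W$ so that $\tilde d_0(W)\subseteq{\downarrow}m_k$ for some $k$. We have
$${\downarrow}m_k=J_k\cup\bigcup_{j\ne k}F_j,\qquad F_j=\{(j,n):n\le k\},$$
and every union of sets $F_j$ is closed in $S$.

If $\tilde d_0(W)$ meets $J_k$, take $i=k$. Otherwise choose $i\ne k$ such that it meets $F_i$. In either case, remove from $W$ the preimage under $\tilde d_0$ of $\bigcup_{j\ne i,k}F_j$. What remains is nonempty, open, and mapped into $J_i$.

**Step 3: conclusion.** If $\tilde d(W)\subseteq{\downarrow}m_i$ for all $d\in\mathcal D$, then $\tilde g(W)\subseteq{\downarrow}m_i$, and we are done.

Otherwise, for some $d_1\in\mathcal D$, the open set $W_1=\{x\in W:\tilde d_1(x)\not\le m_i\}$ is nonempty. On $W_1$, each value of $\tilde d_1$ is above an element of $J_i$ but not below $m_i$. So it is either $\top$ or one of the points $m_l$. By $(*)$ for $d_1$, there are $W_2\subseteq W_1$ and $l$ such that $\tilde d_1$ is constantly $m_l$ on $W_2$.

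Let $d\ge d_1$ in $\mathcal D$. On the open set $\{x\in W_2:\tilde d(x)\not\le m_l\}$, the function $\tilde d$ is constantly $\top$. By $(*)$ for $d$, this set is empty. Hence $\tilde g=m_l$ on $W_2$, and we take $W'=W_2$.

Thus $g\in\mathcal B$, so $\mathcal B$ is Scott closed. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Let $R=\prod_iP_i$. Let $F$ range over the finite subsets of $I$ that contain the indices of all factors without a least element. For $b\in R$, let $b^F$ agree with $b$ on $F$ and equal $\bot$ elsewhere. Then $b$ is the directed supremum of the $b^F$.

**Closed WD sets are products.** Let $A\subseteq R$ be closed and WD. Each $A_i=\overline{\pi_i(A)}$ is WD. Write $a[i:=r]$ for $a$ with its $i$th coordinate replaced by $r$. The set
$$\{(a,r)\in A\times P_i:a[i:=r]\in A\}$$
is Scott closed and contains the graph of $\pi_i|_A$. By Lemma 1 it contains $A\times A_i$.

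Let $b\in\prod_iA_i$. For each $F$, finitely many replacements turn any element of $A$ into an element of $A$ that agrees with $b$ on $F$. Hence $b^F\in A$ for all $F$, and so $b\in A$. Thus $A=\prod_iA_i$.

**Products of closed WD sets are WD.** First let $A\subseteq P$ and $B\subseteq P'$ be WD, and let $h:P\times P'\to T$ be continuous with $T$ well-filtered. Define $k:P\to T$ by $\overline{h(\{p\}\times B)}={\downarrow}k(p)$. For open $V$, we have $k(p)\in V$ iff $h(p,b)\in V$ for some $b\in B$. So $k$ is continuous, and $\overline{h(A\times B)}=\overline{k(A)}$ is a point closure. Induction handles all finite products.

Now let $A=\prod_iA_i$ with each $A_i$ closed and WD, and let $h:R\to T$ be continuous with $T$ well-filtered. The set $A^F=\{b^F:b\in A\}$ is a continuous image of $\prod_{i\in F}A_i$, so $\overline{h(A^F)}={\downarrow}t_F$ for some $t_F$. The sets $A^F$ increase with $F$, and their union is a dense subset of $A$. Therefore the $t_F$ form a directed set, and $\overline{h(A)}={\downarrow}\sup_Ft_F$.

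**The topology for finite $I$.** For closed $C\subseteq R$, the set $\{(A_i)_i:\prod_iA_i\subseteq C\}$ is closed in each variable.

Conversely, let $\mathcal C\subseteq\prod_iP_i^w$ be closed in each variable. Then $C=\{(p_i)_i:({\downarrow}p_i)_i\in\mathcal C\}$ is Scott closed in each variable, and hence Scott closed. A closed subset of $P_i^w$ contains $A_i$ iff it contains ${\downarrow}p$ for every $p\in A_i$. Applying this in each variable shows that $(A_i)_i\in\mathcal C$ iff $\prod_iA_i\subseteq C$.

**Least elements are needed.** Let $P$ consist of the triples $(r,i,n)$ with $r,i\in\mathbb N$ and $n\in\mathbb N\cup\{\infty\}$, ordered by
$$(r,i,n)\le(r,i,n')\quad(n\le n'),\qquad (r,i,n)\le(\max(r-1,0),k,\infty)\quad(n\le k).$$
Call $r$ the *level*. A directed set without a greatest element has constant $r$ and $i$, and its supremum is $(r,i,\infty)$. So $P$ is a dcpo.

Level $0$ is a continuous image of $J$, and the closure of each level contains the next level. Hence $P$ is a WD set in itself.

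The levels of comparable elements differ by at most one. So the sequences of bounded level form a nonempty proper subset of $P^{\mathbb N}$ that is both upper and lower. This subset is Scott clopen. Therefore $P^{\mathbb N}$ is not irreducible, and in particular not WD. ∎

## 8. Proof of Theorem C

**(1)⇒(2).** The limit of a diagram $D$ is the product of its limits over the connected components. On a rooted component, the projection from the limit to $D(o)$ has the Scott continuous left inverse $x\mapsto(D(\kappa_i)(x))_i$. So the limit over that component is a retract of $D(o)$, and is well-filtered. Now apply He's theorem.

**(2)⇒(3)** is immediate.

**(3)⇒(1).** For a nonempty set $T$, let $J[T]$ be $J^\top$ with new elements $c_{t,n}$, for $t\in T$ and $n\in\mathbb N$, and new relations
$$c_{t,n}\le c_{t,k},\qquad c_{t,n}\le m_k,\qquad c_{t,n}\le\top\qquad(n\le k).$$
This is a dcpo in which each new chain has supremum $\top$. A proper closed subset omits $\top$, so it contains only finitely many $m_k$. By Lemma 2, $J[T]$ is sober. A map $u:T\to T'$ functorially induces a Scott continuous map $J[T]\to J[T']$, which fixes $J^\top$ and sends $c_{t,n}$ to $c_{u(t),n}$.

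Suppose that a component $\mathbf I_0$ is not rooted. For $i\in\mathbf I_0$, let $T(i)$ be the nonempty set of all morphisms with codomain $i$. Composition makes $T$ a functor on $\mathbf I_0$. The members of a compatible family in $\prod_iT(i)$ would have a common domain, by connectedness, and would make $\mathbf I_0$ rooted. Hence $\lim T=\emptyset$.

Put $D(i)=J[T(i)]$ on $\mathbf I_0$, and let $D(i)$ be a singleton on the other components. By connectedness, a compatible family for $D$ on $\mathbf I_0$ is either constant with value in $J^\top$, or consists entirely of elements $c_{t_i,n}$. The second case would give an element $(t_i)_i$ of $\lim T$. Therefore $\lim D\cong J^\top$, which is not $\omega$-well-filtered. ∎
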